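# A short proof of the impossibility of strategyproof rank aggregation for five or more alternatives

Claude

*Autonomous unpublished manuscript*

## Abstract

Eberl and Lederer proved by SAT solving that no anonymous, unanimous social welfare function is Kemeny-strategyproof if (I) there are $m\ge5$ alternatives and an even number $n$ of voters, or (II) $m=4$ and $4\mid n$. We give a short computer-free proof of (I). It rests on a structure theorem for two voters and four alternatives.

This falls short of their full theorem: we prove (II) only under an additional hypothesis.

## 1. Known and new results

We write rankings as words, best alternative first. The Kemeny distance $\Delta(x,y)$ counts the pairs of alternatives on which $x$ and $y$ disagree. A *social welfare function* (SWF) maps each profile of $n$ rankings to a ranking. It is

- *anonymous* if permuting the voters does not change the output;
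- *unanimous* if the output ranks $p$ above $q$ whenever all voters do;
- *strategyproof* if no voter can bring the output closer to her true ranking by misreporting.

**Previous work.** This notion of strategyproofness goes back to Bossert and Storcken [4]. The three axioms are compatible for $m\le3$ [1, 2]. Athanasoglou, Bonkoungou and Ehlers [2] settled the case $m=4$, $n=2$ by computer. The strongest known impossibility is the following.

> **Theorem (Eberl and Lederer [5, 6]).** No SWF is anonymous, unanimous and strategyproof if (I) $m\ge5$ and $n$ is even, or (II) $m=4$ and $4\mid n$.

Both base cases were obtained by SAT solving and verified in Isabelle/HOL. The readable proof extracted for (I) takes more than 20 pages, with about 200 profiles and more than 3000 applications of strategyproofness. For (II) the computer uses thousands of profiles, and no readable proof is given. I know of no other proof of either part.

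**What is new.**

1. A structure theorem for two voters and four alternatives (Theorem 5).
2. A complete proof of (I), for all $m\ge5$ and all even $n$ (Theorem 6). It follows from the structure theorem by a short permutation argument.
3. A proof of (II) for SWFs that depend only on the pairwise vote counts, and for SWFs that respect three-quarters majorities (Proposition 7).

For unrestricted SWFs, (II) still rests on the computer proof.

No result of [5, 6] is used below. The reduction to two voters is theirs, and the statement about squares in Lemma 2 is essentially the first step of their extracted proof. Both are reproved here. Studying the outcomes that one voter can obtain against another is the option-set method of Barberà and Peleg [3].

## 2. Two voters

Let $[x,y]$ be the set of rankings that agree with $x$ and $y$ on every pair on which these two agree. Equivalently,
$$[x,y]=\{z:\Delta(x,z)+\Delta(z,y)=\Delta(x,y)\}.$$
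A *rule* is an anonymous, unanimous, strategyproof SWF $f$ for two voters. In particular, $f(x,y)=f(y,x)\in[x,y]$.

Suppose that $F$ satisfies the three axioms for $n=2k$ voters. A group of voters with the same ranking cannot gain by misreporting, as one sees by changing their reports one at a time. Hence
$$f(x,y)=F(\underbrace{x,\dots,x}_{k},\underbrace{y,\dots,y}_{k})\tag{1}$$
is a rule.

By unanimity, restricting a rule to the rankings with a fixed first (or last) alternative gives a rule on the other alternatives. So to prove (I), it suffices to show that there is no rule on five alternatives. Renaming the alternatives, or reversing all inputs and outputs, also turns a rule into a rule.

Fix a rule $f$. Write $x\to y$, and say that $x$ *points to* $y$, if $x\ne y$ and $f(x,y)=y$. By anonymity, $x\to y$ and $y\to x$ never both hold.

**Lemma 1.**

- **(a)** Each of $x,y$ equals or points to $f(x,y)$. If $x\to u$, then $\Delta(y,f(x,y))\le\Delta(y,u)$.
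- **(b)** There is no *shortcut*, that is, no chain $y\to x\to u$ with $\Delta(y,u)<\Delta(y,x)$.
- **(c)** If $y\to x$, then every $w\in[x,y]\setminus\{x\}$ points to $x$.
- **(d)** *Local test.* Let $\Delta(x,y)\ge2$. If every $w\in[x,y]$ with $\Delta(w,x)=2$ points to $x$, then $y\to x$.
- **(e)** Let $\Delta(x,y)=4$, and let $u,v$ be the only *midpoints*, that is, the only rankings at distance 2 from both $x$ and $y$. Then there is no *4-cycle* $x\to u\to y\to v\to x$.
- **(f)** If $[x,y]$ consists of three rankings $x,w,y$, and $w$ points to $x$ or to $y$, then $x\to y$ or $y\to x$.

*Proof.* (a) Let $z=f(x,y)$. A voter with ranking $z$ who faces $x$ can obtain $z$ by reporting $y$. So $f(x,z)=z$, and likewise $f(y,z)=z$. If $x\to u$, the voter with ranking $y$ can obtain $u$ by reporting $u$.

(b) Apply (a) with $f(x,y)=x$.

(c) The ranking $u=f(x,w)$ lies in $[x,y]$. If $u\ne x$, then $y\to x\to u$ is a shortcut.

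(d) By (c), the members of $[x,y]$ at distance 1 from $x$ also point to $x$. Suppose that $f(x,y)\neq x$. Then $x\to u$ for some $u\in[x,y]$. Choose such a $u$ nearest to $x$; necessarily $\Delta(x,u)\ge3$. Take $w\in[x,u]$ at distance 1 from $u$. By (a), $f(x,w)$ is within distance 1 of $w$, so it is not $x$. Thus $x\to f(x,w)\in[x,w]$, contrary to the choice of $u$.

(e) By (a), $f(x,y)$ is within distance 2 of both $x$ and $y$. So it is $u$ or $v$, and both $x$ and $y$ point to it. But $u\to y$ and $v\to x$.

(f) By (a), $f(x,y)\ne w$. ∎

## 3. Squares and hexagons

In Sections 3 and 4 there are four alternatives. A *square* is a set $\{pqrs,\,qprs,\,qpsr,\,pqsr\}$. The *hexagons* are the sets $H^p$ of rankings with $p$ first and the sets $H_p$ of rankings with $p$ last.

Each of these sets forms a cycle under adjacent swaps and is closed under $f$. On each of them, $\Delta$ is the distance along the cycle. A *king* of such a set is a member to which all other members point. There is at most one.

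**Lemma 2.** Every square has a king. A hexagon without a king contains a *triangle*: three alternate vertices with $x\to y\to z\to x$. Each of its other three vertices points to both of its neighbours.

*Proof.* Suppose that the square or hexagon has no king. Take opposite vertices $x,y$ and let $z=f(x,y)$. Since $z$ is not a king, by (a) it points to some vertex $u$. By (a) and (b),
$$\Delta(x,u)\ge\Delta(x,z),\qquad \Delta(y,u)\ge\Delta(y,z).$$
The left sides and the right sides both sum to $\Delta(x,y)$, so equality holds. Hence $z$ is off the axis $xy$ and points to its mirror image in that axis.

In a square, this mirror image is opposite to $z$. It is then a king by (c), a contradiction.

In a hexagon, number the vertices $0,\dots,5$ so that $f(0,3)=1$. Then $3\to1\to5$, and $0\to5$ by (c). Now consider $f(2,5)$. It is off the axis, so it is not 2 or 5. It is not 0 or 1, which point to 5. It is not 4, since then $4\to0$ and hence $5\to0$. So it is 3, and $5\to3$. The last assertion follows from (c). ∎

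Call a vertex of a hexagon *short* in that hexagon if it points to no vertex of the hexagon at distance 2 or 3. Three facts are immediate:

- Two opposite vertices cannot both be short, by (a).
- A king is within distance 1 of every short vertex.
- A vertex of a triangle is not short.

**Lemma 3.** If $pqrs$ is the king of its square, then $qprs$ is short in $H^q$ and $pqsr$ is short in $H_r$.

*Proof.* By reversal, it suffices to prove the first claim. Since $qpsr\to pqrs$, the local test gives $qspr\to pqrs$.

Suppose that $qprs\to u$, where $u\in\{qspr,\,qrsp,\,qsrp\}$. If $u=qspr$, then $qprs\to u\to pqrs$ is a shortcut. In the other two cases, the members of $[pqrs,u]$ at distance 2 from $u$ lie in $[qprs,u]$. So (c) and the local test give $pqrs\to u$. Then $qspr\to pqrs\to u$ is a shortcut. ∎

The kings of the six squares define an upper tournament $U$ and a lower tournament $L$ on the alternatives: if $pqrs$ is the king of its square, put $pUq$ and $rLs$.

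**Lemma 4.** Neither of the following holds for distinct $p,q,r,s$.

- **(K1)** $pUqUr$ and $rLsLp$.
- **(K2)** $pUq$, $rUq$, $sLp$ and $sLr$.

*Proof.* In (K1), both ends of the path $pqrs,\ qprs,\ qrps,\ qrsp$ are kings of their squares. By reversal symmetry, assume that the middle arrow is $qprs\to qrps$. Then $f(qprs,qrsp)$ is within distance 1 of $qrsp$. It is not $qrps$, which points to $qrsp$. So $qprs\to qrsp$, contrary to Lemma 3.

In (K2), $pqsr$ and $rqsp$ are kings. Then the opposite vertices $qpsr$ and $qrsp$ are both short in $H^q$, which is impossible. ∎

## 4. The structure theorem

Two rankings have the same *parity* if their distance is even.

**Theorem 5.** For every rule on four alternatives there is an alternative $d$ with these properties.

1. The hexagons $H^d$ and $H_d$ have no king, and the other six hexagons have kings.
2. These six kings have the same parity.
3. Among the three alternatives that move within the hexagon, either all six kings put $d$ last, or all six put $d$ first.

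We name the twelve rankings of one parity as follows.

| $i$ | $A_i$ | $B_i$ | $C_i$ | rankings at distance 2 from $A_i$ |
|---|---|---|---|---|
| 1 | $dabc$ | $dbca$ | $dcab$ | $B_1,\ C_1,\ A_2,\ B_2,\ A_3$ |
| 2 | $adcb$ | $bdac$ | $cdba$ | $A_1,\ C_1,\ A_3,\ C_3,\ A_4$ |
| 3 | $abdc$ | $bcda$ | $cadb$ | $A_1,\ A_2,\ B_2,\ A_4,\ B_4$ |
| 4 | $acbd$ | $bacd$ | $cbad$ | $A_2,\ A_3,\ C_3,\ B_4,\ C_4$ |

*Rotation* is the renaming $a\mapsto b\mapsto c\mapsto a$. It sends $A_i\mapsto B_i\mapsto C_i\mapsto A_i$.

The last column and its rotations describe an icosahedron. Two of these rankings at distance 4 have exactly two midpoints, namely their common neighbours in the icosahedron. Each use of (e) below can therefore be checked from the table.

### Step 1. The two tournaments

*One of the following holds: some alternative loses to all others in $U$; some alternative beats all others in $L$; or, after renaming, the kings of the squares are*
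$$A_1,\ B_1,\ C_1,\ A_4,\ B_4,\ C_4.\tag{2}$$

Suppose that the first two fail. Up to renaming, there are two tournaments on four vertices in which no vertex loses to all others.

The first is $aUbUcUdUa$, with $aUc$ and $bUd$.

- If $aLb$, then (K2) gives $cLa$. Next, (K1) applied to $cUdUa$ and to $aUbUd$ gives $cLb$ and $cLd$. So $c$ beats all others in $L$.
- If $bLa$, then (K1) applied to $aUcUd$ and to $dUaUc$ gives $bLd$ and then $bLc$. So $b$ beats all others in $L$.

Thus $U$ is the second tournament: $aUcUbUa$, with $d$ beating all others. By (K1), $bLd$ implies $aLd$, and the rotations of this implication also hold. Some alternative beats $d$ in $L$, so all three do. Now (K2), with $aUc$, $dUc$ and $bLd$, gives $aLb$. By rotation, $bLc$ and $cLa$. This is (2).

### Step 2. Configuration (2) is impossible

Assume (2). Let $\sigma$ reverse a ranking and then rename $a\mapsto c\mapsto b\mapsto a$. It acts by the cycles
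$$(A_2\,A_3\,B_2\,B_3\,C_2\,C_3)\qquad\text{and}\qquad(A_4\,A_1\,B_4\,B_1\,C_4\,C_1).$$
Since $\sigma$ preserves (2), every consequence of (2) remains true when $\sigma$ is applied to it.

The kings give $A_2\to A_1$, $B_2\to B_1$ and $A_3\to B_4$. By (f), there is an arrow in one direction within each of the pairs
$$\{A_1,A_3\},\quad \{A_2,A_4\},\quad \{B_2,B_4\},\quad \{A_1,B_1\},\quad \{A_4,B_4\}.$$
Indeed, in each case the middle ranking points to the king of its square, and this king belongs to the pair.

By Lemma 3, $adbc$ and $abcd$ are short in $H^a$. So $H^a$ has king $A_3$ or a triangle on $A_2,A_3,A_4$. Applying $\sigma$, we see that $H_c$ has king $B_2$ or a triangle on $A_3,B_2,A_1$.

**Claim.** If $A_1\to A_3$, then $A_2\to A_4$ and $B_4\to B_2$.

*Proof.* In both cases for $H_c$ we get $A_3\to B_2$. To avoid the 4-cycle $A_3\to B_2\to B_1\to A_1\to A_3$, we must have $A_1\to B_1$. The local test then gives $A_3\to B_1$.

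If $A_3$ were king of $H^a$, then $A_1,A_2,A_4$ would all point to it. The local test would give $cdab\to A_3$, and $cdab\to A_3\to B_1$ is a shortcut. So $H^a$ has a triangle. To avoid the 4-cycle $A_4\to A_2\to A_1\to A_3\to A_4$, its direction must be
$$A_2\to A_4\to A_3\to A_2.$$

If $A_4\to B_4$, two uses of the local test give $badc\to A_2\to B_4$, a shortcut. So $B_4\to A_4$. To avoid the 4-cycle $A_4\to A_3\to B_2\to B_4\to A_4$, we must have $B_4\to B_2$. ∎

Applying $\sigma$ to the claim shows that $B_4\to B_2$ implies $A_3\to A_1$. So $A_1\to A_3$ is impossible. Hence $A_3\to A_1$ and, applying $\sigma^{-1}$, also $A_2\to A_4$. Two uses of the local test now give $dacb\to A_4\to A_1$. This shortcut rules out (2).

### Step 3. The triangle in $H^d$

By Steps 1 and 2, after reversing the rule if necessary, some alternative $d$ loses to all others in $U$. Lemma 3 gives three short vertices of $H^d$, one with each of $a,b,c$ in second place. No two are opposite, so they are alternate vertices.

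Exchanging the names $b$ and $c$ if necessary, these vertices are $dacb$, $dbac$ and $dcba$. Then $A_2,B_2,C_2$ are the kings of their squares, so
$$A_1\to A_2,\qquad B_1\to B_2,\qquad C_1\to C_2.$$
Moreover, $H^d$ has no king, and its triangle is on $A_1,B_1,C_1$. Whichever direction the triangle has, these facts are invariant under rotation. We may therefore rotate their consequences.

*We show that the direction is $B_1\to A_1\to C_1\to B_1$.* Suppose instead that $A_1\to B_1\to C_1\to A_1$.

The local test gives $adbc\to B_1$. By (a) and (b), every value $f(B_1,\cdot)$ is then at distance at least 3 from $adbc$. Note that $adbc$ is adjacent to $A_1$, $A_2$ and $A_3$.

Since $B_1\to C_1$, the ranking $f(B_1,A_2)$ is within distance 2 of $A_2$. So it is a midpoint other than $A_1$, namely $C_1$. In the same way, $B_1\to B_2$ forces $f(B_1,A_3)=B_2$. Using rotation, we obtain
$$A_2\to C_1,\qquad B_2\to A_1,\qquad A_3\to B_2,\qquad C_3\to A_2.$$

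Since $B_2\to A_1$, the ranking $f(A_2,B_2)$ is within distance 2 of $A_2$. So it is $A_3$ or lies in the square whose king is $A_2$. As $A_3\to B_2$, part (a) leaves only $A_2$. Thus $B_2\to A_2$. This gives $A_3\to A_2$ by (c), and $A_2\to C_2$ by rotation.

Since $A_3\to A_2$ and $C_1\to A_1$, the ranking $f(A_3,C_1)$ is one of the midpoints $A_1,A_2$. It is not $A_2$, which points to $C_1$. So $A_3\to A_1$. The local test gives $B_4\to A_1$, and rotation gives $A_4\to C_1$.

Finally, $C_3\to A_2$ gives $acdb\to A_2$. So by (f) there is an arrow between $A_2$ and $A_4$. In either direction, the local test produces a shortcut:

- If $A_2\to A_4$, then $dacb\to A_4\to C_1$.
- If $A_4\to A_2$, then $C_4\to A_2\to C_2$.

Therefore
$$B_1\to A_1\to C_1\to B_1.\tag{3}$$

### Step 4. The other hexagons

**The hexagons $H_a,H_b,H_c$.** Since $dacb\to A_2$, there is an arrow between $A_2$ and $C_1$. To avoid the 4-cycle $B_1\to A_1\to A_2\to C_1\to B_1$, it must be $C_1\to A_2$. The local test and rotation give
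$$B_1\to A_2,\qquad C_1\to B_2,\qquad A_1\to C_2.\tag{4}$$

By (a) and (b), $f(A_2,B_2)$ is at distance at least 4 from both $B_1$ and $C_1$. The only such member of $[A_2,B_2]=H_c\cup\{adcb,dacb\}$ is $A_3$. Hence $A_2\to A_3$ and $B_2\to A_3$. By rotation, also $A_2\to C_3$.

By (c), $adbc\to A_3$, so there is an arrow between $A_1$ and $A_3$. To avoid the 4-cycle $C_1\to A_2\to A_3\to A_1\to C_1$, it must be $A_1\to A_3$. Now $A_1,A_2,B_2$ all point to $A_3$. The local test and rotation give
$$dcba\to A_3,\qquad dacb\to B_3.\tag{5}$$
Since $H_c\subseteq[dcba,A_3]$, the king of $H_c$ is $A_3$. By rotation, $B_3$ and $C_3$ are the kings of $H_a$ and $H_b$.

**The hexagon $H_d$.** By (5), (a) and (b), $f(A_3,B_3)$ is at distance at least 5 from both $dcba$ and $dacb$. That is, it is within distance 1 of both $abcd$ and $bcad$. So it is $B_4$. Using rotation, we obtain
$$A_3\to B_4,\qquad A_3\to A_4,\qquad C_3\to A_4,\qquad C_3\to C_4.$$

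By (c), $abcd\to B_4$, so $abcd$ is not king of $H_d$. If $A_4$ were king, the local test would give $B_3\to A_4$, and $dacb\to B_3\to A_4$ is a shortcut. By rotation, $H_d$ has no king. Since $abcd\to B_4$, Lemma 2 shows that its triangle is on $A_4,B_4,C_4$.

**The hexagons $H^a,H^b,H^c$.** From $C_3\to A_4$ we get $acdb\to A_4$, so there is an arrow between $A_2$ and $A_4$. One of $B_4,C_4$ points to $A_4$. Hence $A_4\to A_2$ would complete one of the 4-cycles
$$A_2\to A_3\to B_4\to A_4\to A_2,\qquad A_2\to C_3\to C_4\to A_4\to A_2.$$
So $A_2\to A_4$. Since also $A_3\to A_4$, the local test and (c) make $A_4$ the king of $H^a$. By rotation, $B_4$ and $C_4$ are the kings of $H^b$ and $H^c$.

The six kings $A_3,B_3,C_3,A_4,B_4,C_4$ have the same parity. Each puts $d$ last among the three moving alternatives. If the rule was reversed in Step 3, "last" becomes "first". This proves Theorem 5. ∎

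## 5. Five alternatives

**Theorem 6.** If $m\ge5$ and $n$ is even, no SWF is anonymous, unanimous and strategyproof.

*Proof.* By Section 2, it suffices to exclude a rule on five alternatives. Suppose there is one. Let $H(p,q)$ be the hexagon of rankings with $p$ first and $q$ last. Apply Theorem 5 to each of the ten rules obtained by fixing the first or the last alternative.

For each $p$, there is exactly one $q$ for which $H(p,q)$ has no king. Call it $\delta(p)$. Likewise, for each $q$ there is exactly one such $p$. So $\delta$ is a permutation of the five alternatives without fixed points.

Theorem 5 also gives positions $s(p),t(q)\in\{2,4\}$ with the following property. For $q\notin\{p,\delta(p)\}$, the king of $H(p,q)$ has $\delta(p)$ in position $s(p)$ and $\delta^{-1}(q)$ in position $t(q)$. In particular, for such $p$ and $q$,
$$s(p)=t(q)\iff q=\delta^2(p).$$
There are two possible cycle types for $\delta$.

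*Case 1: $\delta$ is a 5-cycle.* Write $\delta(i)=i+1$ modulo 5. Then $s(i)$ equals $t(i+2)$ and differs from $t(i+3)$ and $t(i+4)$. Taking $i=0$ gives $t(3)=t(4)$. Taking $i=1$ gives $t(3)\ne t(4)$, a contradiction.

*Case 2: $\delta=(a\,b)(c\,d\,e)$.* If $t(c)=4$, the kings of $H(a,c)$ and $H(b,c)$ are $abdec$ and $badec$. If $t(c)=2$, they are $aedbc$ and $bedac$. Either way they differ by a transposition, so their parities differ. This contradicts Theorem 5 for the rule with $c$ fixed last. ∎

## 6. A partial result for four alternatives

**Proposition 7.** Let $m=4$, let $n$ be even, and suppose that $F$ is anonymous, unanimous and strategyproof.

1. $F$ is not a function of the pairwise vote counts alone.
2. If $4\mid n$, then at some profile $F$ reverses a comparison on which at least $3n/4$ voters agree.

*Proof.* Define $f$ by (1). After renaming and possibly reversing, $f$ is as in Steps 3 and 4.

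For the first claim, note that all profiles split equally between a ranking and its reverse have the same pairwise counts. If they all had the same output $z$, then by (a) every other ranking would point to $z$. So $z$ would be king of both hexagons that contain it. But the kings of the hexagons $H^p$ are $A_4,B_4,C_4$, and these lie in $H_d$, which has no king.

For the second claim, treat blocks of $n/4$ voters as single voters, as in Section 2. Let
$$u=F(dabc,\ dabc,\ cdba,\ bcda).$$
Each of the comparisons $d$ over $a$, $d$ over $b$, and $b$ over $c$ has at least three supporters. If $u$ respects all three, then $u\in\{dabc,\,dbac,\,dbca\}$.

By (4), the last voter can obtain $cdba$, at distance 2 from her ranking, by reporting it. This forces $u=dbca=B_1$. By strategyproofness, replacing a voter's ranking by the current output leaves the output unchanged. Doing so for the last two voters gives $f(A_1,B_1)=B_1$, contrary to (3). ∎

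Thus (II) holds for SWFs determined by pairwise counts and for SWFs that respect three-quarters majorities. I have not found a computer-free proof of (II) without such a hypothesis.
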